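\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Signatures of SU$_N$ TQFTs and representations\\ of two-bridge knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle
\begin{abstract}
Let $0<s<r$ be coprime odd integers. March\'e identified the algebra governing the signatures of SO$_3$ TQFTs at $q=\exp(i\pi s/r)$ with the algebra of functions on the parabolic $\SL_2$-representations of the two-bridge knot $K(r,s)$. We extend this theorem to PSU$_N$ for every $N$. The knot group now acts on $\mathbb P^{N-1}$ by collineations and correlations, and a meridian acts by a bilinear form whose symmetric part has rank one. For $N=2$ we also prove that the algebra is equal to the trace field of $K(r,r-k)$ when $k$ is fixed and $r$ is large, as March\'e expected.
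\end{abstract}

\section{Introduction}

Fix coprime odd integers $0<s<r$, an integer $2\le N<r$, and set $q=\exp(i\pi s/r)$. The vector spaces of the SU$_N$ TQFT at $q$ carry Hermitian forms which are in general indefinite. Deroin and March\'e showed in \cite{DM} that the signatures of a Hermitian modular functor are encoded in a Frobenius algebra. One obtains it from the Verlinde algebra by replacing the dimension of each multiplicity space with its signature.

We write $V_{q,N}$ for this signed Verlinde algebra. Section \ref{SUN} constructs it from Hecke algebras, and our proofs use only that construction. It is a commutative $\Q$-algebra with a basis $e_\lambda$ indexed by the Young diagrams contained in a rectangle with $N-1$ rows and $r-N$ columns. Its Frobenius form $\epsilon$ is the coefficient of $e_\emptyset=1$. The diagrams whose size is divisible by $N$ span a subalgebra $V^+_{q,N}$, which corresponds to PSU$_N$.

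For $N=2$, the main theorem of \cite{M} states that $V_{q,2}^+$ is the algebra of functions on the set $P(r,s)$ of non-abelian parabolic representations in $\SL_2(\C)$ of the group $G=\pi_1(S^3\setminus K(r,s))$. March\'e and Yoon \cite{MY} then related the Frobenius form to the adjoint Reidemeister torsion, still for $N=2$. We prove that the theorem of \cite{M} holds in every rank, once parabolic representations are suitably defined.

Consider the group
$$\cG_N=\PGL_N(\C)\rtimes\langle\theta\rangle,\qquad \theta^2=1,\quad \theta g\theta=g^{-T},$$
where $g^{-T}$ is the inverse of the transpose. An element $\theta U$ of the non-trivial component is a \emph{correlation}: it is a non-degenerate bilinear form $U$ up to a scalar. We call it \emph{parabolic} if $U+U^T$ has rank one. This property is invariant under conjugation and inversion. We call a subgroup of $\cG_N$ \emph{irreducible} if its intersection with $\PGL_N(\C)$ preserves no proper non-zero subspace of $\C^N$. With $\mu\in G$ a meridian, put
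$$P_N(r,s)=\{\rho:G\to\cG_N\text{ irreducible},\ \rho(\mu)\text{ a parabolic correlation}\}/\PGL_N(\C).$$
Let $\Q[P_N(r,s)]$ be the algebra of $\Aut(\C)$-equivariant functions $P_N(r,s)\to\C$.

\begin{theorem}\label{main}
For all $2\le N<r$, the set $P_N(r,s)$ is finite and there is an isomorphism of algebras
$$\Q[P_N(r,s)]\simeq V_{q,N}^+.$$
\end{theorem}

When $N=2$, let $j$ be the matrix of the determinant form. Then $\theta j$ is central, $\cG_2=\PGL_2(\C)\times\Z/2$, and $\theta jg$ is parabolic exactly when $g$ is. A parabolic representation of $G$ in $\PGL_2(\C)$ has a unique lift to $\SL_2(\C)$ with meridians of trace $2$. So $P_2(r,s)=P(r,s)$, and we recover \cite[Theorem 1]{M}. For $N\ge3$ we know of no earlier relation between $V_{q,N}$ and knot groups.

The theorem carries information in both directions. The set $P_N(r,s)$ depends only on $G$ and the meridian up to conjugation and inversion, so the classification of two-bridge knots gives the second part of the following statement.

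\begin{corollary}\label{cor}
The cardinality of $P_N(r,s)$ is the number of colors of the {\rm PSU}$_N$ theory at level $r-N$, whatever the value of $s$. If $0<s^*<r$ is odd, $ss^*\equiv\pm1\pmod r$ and $q^*=\exp(i\pi s^*/r)$, then $V^+_{q,N}\simeq V^+_{q^*,N}$ as algebras for every $N$.
\end{corollary}

The proof of Theorem \ref{main} goes through a presentation of $V_{q,N}$, which also determines its Frobenius structure and extends \cite[Theorem 2]{M}. Put $\epsilon_n=(-1)^{\lfloor ns/r\rfloor}$ for $0<n<r$. Define polynomials $y_n\in\Z[a_1,\dots,a_N]$ by $y_n=0$ for $n<0$, $y_0=1$ and
\begin{equation}\label{rec}
y_n=\sum_{k=1}^N\epsilon_n^k\,a_k\,y_{n-k}\qquad(0<n<r).
\end{equation}

\begin{theorem}\label{Frob}
Set $a_N=1$. The algebra $V_{q,N}$ is semi-simple and
$$V_{q,N}=\Q[a_1,\dots,a_{N-1}]/(y_{r-N+1},\dots,y_{r-1}).$$
Let $J=\det(\partial y_{r-i}/\partial a_j)_{1\le i,j<N}$. For all $f\in V_{q,N}$ one has
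$$\epsilon(f)=\pm\sum_{a}\frac{f(a)}{y_{r-N}(a)J(a)},$$
where $a$ runs over the common complex zeros of $y_{r-N+1},\dots,y_{r-1}$. The sign is independent of $f$ and is fixed by $\epsilon(1)=1$.
\end{theorem}

For $s=1$ this is Gepner's presentation of the Verlinde algebra \cite{Ge}. For $N=2$, Equation \eqref{rec} is the recursion used in \cite{MY}. Deformations of Verlinde algebras which record Hodge numbers were introduced by Belkale, Fakhruddin and Mukhopadhyay \cite{BFM} and by Godfard \cite{Go}. In particular, \cite{BFM} gives a Pieri formula and an algorithm for all products in the case of $\mathfrak{sl}_N$. The signs in our Lemma \ref{hook} are of the same nature, but we compute them directly.

\subsubsection*{Simplicity}

For $N=2$ and $s>1$, the trace field of $K(r,s)$ is a factor of $V^+_{q,2}$. It is suggested in \cite{M} that $V^+_{q,2}$ is a field when $k=r-s$ is fixed and $r$ is large. This is proved there for $k=2$, the case of twist knots, also treated in \cite{HS}. We prove it for all $k$.

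\begin{theorem}\label{simple}
For every even $k>0$ there is an effectively computable $r_0(k)$ with the following property. If $r\ge r_0(k)$ is prime to $k$ and $s=r-k$, then $V_{q,2}^+$ is a number field of degree $\frac{r-1}2$. It is therefore the trace field of $K(r,r-k)$.
\end{theorem}

The proof uses the method of Ljunggren \cite{Lj} and Schinzel \cite{S} for lacunary polynomials. Schinzel's results were applied to trace fields of fillings of the Whitehead link by Filaseta and Garoufalidis \cite{FG}. We do not settle the other simplicity question of \cite{M}, which concerns prime $r$. Its analogue for $N=3$ has a negative answer, see Section \ref{rank3}.

\section{Generalities on Frobenius algebras}\label{gen}

Let $V$ be a finite dimensional commutative $\Q$-algebra with a linear form $\epsilon$ such that $\eta(f,f')=\epsilon(ff')$ is non-degenerate. The image of $\eta^{-1}\in V\otimes V$ under multiplication is denoted by $\Omega$. If $V$ is semi-simple, then $\Omega$ is invertible and
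\begin{equation}\label{trace}
\epsilon(f)=\sum_{a\in\Hom(V,\C)}f(a)/\Omega(a).
\end{equation}
In that case $V$ is the algebra of $\Aut(\C)$-equivariant functions $\Hom(V,\C)\to\C$.

We will use the following theorem of Scheja and Storch \cite{SS}. Suppose that $R=\Z[a_1,\dots,a_n]/(f_1,\dots,f_n)$ is a free $\Z$-module of finite rank. Write
$$f_i(a)-f_i(a')=\sum_j\Delta_{ij}(a,a')(a_j-a_j'),\qquad \Delta=\det(\Delta_{ij})\in R\otimes R.$$
Then there is a linear form $\Res:R\to\Z$ such that the pairing $\Res(ff')$ is unimodular with inverse $\Delta$. In particular, the element $\Omega$ attached to $\Res$ is the Jacobian $\det(\partial f_i/\partial a_j)$.

\section{Signed Verlinde algebras for SU$_N$}\label{SUN}

Put $[n]=(q^n-q^{-n})/(q-q^{-1})$. For $0<n<r$, the sign of $[n]$ is $\epsilon_n$, and $\epsilon_{r-n}=\epsilon_n$. We also put $\epsilon_0=0$.

Let $H_n$ be the Hecke algebra with braid generators $T_1,\dots,T_{n-1}$ subject to $(T_i-q)(T_i+q^{-1})=0$, and set $E_i=q-T_i$. A Hermitian form on a module is \emph{invariant} if the $T_i$ are unitary or, equivalently, if the $E_i$ are self-adjoint. Let $\Lambda$ be the set of diagrams with at most $N$ rows such that $\lambda_1-\lambda_N\le r-N$, and let $\Lambda_0$ be the subset where $\lambda_N=0$. We need two results on the Hecke algebra model of the SU$_N$ theory, whose construction can be found in \cite{B}.

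\begin{enumerate}
\item (Wenzl \cite{W}.) The diagrams $\lambda\in\Lambda$ of size $n$ index pairwise non-isomorphic simple $H_n$-modules $S^\lambda$. A basis $v_t$ of $S^\lambda$ is indexed by the standard tableaux $t$ of shape $\lambda$ whose intermediate shapes all lie in $\Lambda$. Let $d$ be the content of the box of $i+1$ minus that of the box of $i$, and let $t'$ be obtained from $t$ by exchanging these entries. Then
$$E_iv_t=\frac{[d-1]}{[d]}v_t+b_dv_{t'},\qquad b_d=b_{-d},\quad b_d^2=\frac{[d-1][d+1]}{[d]^2}.$$
The last term is omitted if $t'$ does not index a basis vector.
\item (Goodman and Wenzl \cite{GW}.) The restriction of $S^\nu$ to $H_m\otimes H_n$ is $\bigoplus_{\lambda,\lambda'\in\Lambda}S^\lambda\otimes S^{\lambda'}\otimes M_{\lambda\lambda'}^\nu$, where $\dim M^\nu_{\lambda\lambda'}$ is the fusion coefficient of SU$_N$ at level $r-N$. In particular the Pieri rule holds: for $k\le N$, the space $M^\nu_{\lambda,(1^k)}$ is a line if $\nu/\lambda$ is a vertical strip of size $k$, and is zero otherwise.
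\end{enumerate}

The number $b_d$ is real or imaginary according to the sign of $[d-1][d+1]$. So a diagonal form with $\langle v_t,v_t\rangle=\pm1$ is invariant provided that
\begin{equation}\label{signs}
\langle v_t,v_t\rangle\langle v_{t'},v_{t'}\rangle=\operatorname{sign}([d-1][d+1])
\end{equation}
whenever $b_d\neq0$. Such a form exists. Indeed, take for $\langle v_t,v_t\rangle$ the product of the non-zero signs of $[d-1][d+1]$ over all pairs of boxes such that the higher box has the larger entry, $d$ being the difference of their contents. By Schur's lemma, the invariant form is unique up to a real factor. We fix one on each $S^\lambda$, positive for $\lambda=\emptyset$.

The isotypic components in (2) are then orthogonal, and each $M^\nu_{\lambda\lambda'}$ inherits a non-degenerate Hermitian form. Let $\tilde V$ be the free $\Z$-module with basis $(e_\lambda)_{\lambda\in\Lambda}$, graded by size, with the product
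$$e_\lambda e_{\lambda'}=\sum_\nu\Sign(M_{\lambda\lambda'}^\nu)\,e_\nu.$$
Restricting to $H_l\otimes H_m\otimes H_n$ in two ways proves associativity. The product is commutative because a braid, which acts unitarily, conjugates $H_m\otimes H_n$ to $H_n\otimes H_m$. Changing the sign of the form on $S^\lambda$ only replaces $e_\lambda$ with $-e_\lambda$.

For $1\le k\le N$, let $c_k=\pm e_{(1^k)}$ be the element corresponding to the positive form on the line $S^{(1^k)}$, and put
$$a_k=(-1)^{k-1}\epsilon_1\cdots\epsilon_k\,c_k.$$
These elements generate the ring $\tilde V$. Indeed, if $\lambda$ has $k$ rows and $\lambda'$ is obtained by removing its first column, then $e_{\lambda'}c_k$ is $\pm e_\lambda$ plus lexicographically smaller terms.

Since $a_Ne_\lambda=\pm e_{\lambda+(1^N)}$, the ring $V_\Z=\tilde V/(a_N-1)$ is free with basis $(e_\lambda)_{\lambda\in\Lambda_0}$. It is graded by $\Z/N$. We define $V_{q,N}=V_\Z\otimes\Q$ and let $V^+_{q,N}$ be its part of degree $0$. Setting $a_N=-1$ instead would give the same algebra $V^+_{q,N}$. By the fusion rules, $\epsilon(e_\lambda e_{\lambda'})$ is $\pm1$ if $\lambda'$ is dual to $\lambda$ and is $0$ otherwise. Hence $V_{q,N}$ is a Frobenius algebra.

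\subsection{A presentation}

Let $0\le b<n<r$. The hook $(n-b,1^b)$ lies in $\Lambda$ if and only if $b<N$ and $n-b\le r-N$. In that case all its subdiagrams lie in $\Lambda$. When the entries $i$ and $i+1$ of a hook tableau can be exchanged, one has $|d|=i$, so the sign in \eqref{signs} is $\epsilon_{i-1}\epsilon_{i+1}$. We can therefore normalize the form by
$$\langle v_t,v_t\rangle=\prod_{i\text{ not in the first row of }t}\epsilon_{i-1}\epsilon_i.$$
Let $f_{n,b}\in\tilde V$ be the corresponding element, with $f_{n,b}=0$ if the hook is not in $\Lambda$ or if $b=n$. Put $h_0=1$ and $h_n=f_{n,0}$. Note that $c_k=\epsilon_kf_{k,k-1}$ and that $h_n=0$ for $r-N<n<r$.

\begin{lemma}\label{hook}
If $1\le k\le N$, $m\ge0$ and $n=m+k<r$, then
$$h_mc_k=\epsilon_m\epsilon_nf_{n,k}+\epsilon_kf_{n,k-1}.$$
\end{lemma}
\begin{proof}
This is clear for $m=0$, and all terms vanish for $m>r-N$. In the other cases, the Pieri rule shows that only these two hooks can occur, each with multiplicity one if it lies in $\Lambda$. Its coefficient is then the sign of $\langle z,z\rangle$, where $z\ne0$ satisfies $E_iz=0$ for $i<m$ and $E_iz=[2]z$ for $m<i<n$.

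For $(m,1^k)$, take $z=v_t$ where $t$ has first row $1,\dots,m$. The sign is $\prod_{i=m+1}^n\epsilon_{i-1}\epsilon_i=\epsilon_m\epsilon_n$.

For $(m+1,1^{k-1})$ and $m<j\le n$, let $v_j$ be the basis vector whose tableau has first row $1,\dots,m,j$. Then $\langle v_j,v_j\rangle=\epsilon_m\epsilon_n\epsilon_{j-1}\epsilon_j$. For $m<i<n$, the element $E_i$ acts by $[2]$ on $v_j$ if $j\ne i,i+1$. On the plane spanned by $v_i,v_{i+1}$ it acts by the matrix
$$\begin{pmatrix}[i+1]/[i]&b_i\\ b_i&[i-1]/[i]\end{pmatrix},$$
which has rank one and trace $[2]$. So we can take $z=\sum z_jv_j$ with $z_{i+1}/z_i=b_i[i]/[i+1]$, normalized so that $|z_j|^2=|[j-1][j]|^{-1}$. Using $\frac1{[j-1][j]}=\frac{[j-1]}{[j]}-\frac{[j-2]}{[j-1]}$ we get
$$\langle z,z\rangle=\epsilon_m\epsilon_n\sum_{j=m+1}^n\frac1{[j-1][j]}=\epsilon_m\epsilon_n\frac{[k]}{[m][n]},$$
whose sign is $\epsilon_k$.
\end{proof}

Write the lemma as $f_{n,k-1}=\epsilon_k(h_{n-k}c_k-\epsilon_{n-k}\epsilon_nf_{n,k})$ and iterate, starting from $h_n=f_{n,0}$. For $0<n<r$ this gives
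$$h_n=\sum_{k=1}^{\min(n,N)}\epsilon_n^{k-1}\,\epsilon_{n-1}\cdots\epsilon_{n-k+1}\,a_kh_{n-k}.$$
Consequently the elements $\epsilon_1\cdots\epsilon_nh_n$ satisfy \eqref{rec}, and
\begin{equation}\label{yh}
y_n(a_1,\dots,a_N)=\epsilon_1\cdots\epsilon_n\,h_n\quad\text{in }\tilde V\qquad(0\le n<r).
\end{equation}
For $N=2$ and $a_2=1$, the recursion is $h_n=a_1h_{n-1}+\epsilon_{n-1}\epsilon_nh_{n-2}$. So $V_{q,2}$ is the algebra $V_q$ of \cite{M}, with the same basis.

\begin{proposition}\label{pres}
With $a_N=1$, one has $V_\Z=\Z[a_1,\dots,a_{N-1}]/(y_{r-N+1},\dots,y_{r-1})$.
\end{proposition}
\begin{proof}
Call $R$ the right hand side. By \eqref{yh}, it surjects onto $V_\Z$, which is free of rank $\binom{r-1}{N-1}$. It suffices to show that $R$ is generated by that many elements as a $\Z$-module.

Give $a_k$ the degree $k$. The part $\bar y_n$ of degree $n$ of $y_n$ is obtained by putting $a_N=0$ in \eqref{rec}. We claim that over any field, $0$ is the only common zero of $\bar y_{r-N+1},\dots,\bar y_{r-1}$. Suppose that $a$ is another one, and let $a_d$ be its last non-zero coordinate. The recursion then has order $d<N$ and can be run backwards from $\bar y_{r-1}=\dots=\bar y_{r-d}=0$. This gives $\bar y_0=0$, which is absurd.

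These polynomials thus form a regular sequence over every field, and the quotient has Hilbert series $\prod_{i=1}^{N-1}(1-t^{r-i})/(1-t^i)$. It follows that $\Z[a_1,\dots,a_{N-1}]/(\bar y_{r-N+1},\dots,\bar y_{r-1})$ is free of rank $\binom{r-1}{N-1}$. A homogeneous basis of it generates $R$, by induction on the degree.
\end{proof}

\subsection{Reduction modulo 2}

For $a=(a_1,\dots,a_N)$, put $p_a(z)=z^N-a_1z^{N-1}-\dots-a_N$ and
$$C_\pm=\begin{pmatrix}\pm a_1&a_2&\cdots&(\pm1)^Na_N\\1&&&0\\&\ddots&&\vdots\\&&1&0\end{pmatrix},\qquad \Pi=C_{\epsilon_{r-1}}\cdots C_{\epsilon_1}.$$
We write $C=C_+$, whose characteristic polynomial is $p_a$. With $A=\diag(1,-1,1,\dots)$, one has $C_-=-ACA$. Let $\xi$ and $\xi'$ be the first and last vectors of the standard basis. The vector $\xi$ is cyclic for $C_\pm$, and $C\xi'=a_N\xi$. By \eqref{rec}, $\Pi\xi=(y_{r-1},\dots,y_{r-N})^T$, so
\begin{equation}\label{eqs}
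y_{r-N+1}(a)=\dots=y_{r-1}(a)=0\iff \Pi\xi\text{ is a multiple of }\xi'.
\end{equation}
Let $\mathcal Z$ be the set of $a\in\C^N$ satisfying \eqref{eqs} and $a_N\neq0$. The group $\C^*$ acts on it by $a_k\mapsto \zeta^ka_k$. By Proposition \ref{pres}, $\mathcal Z/\C^*$ is the quotient of $\Hom(V_{q,N},\C)$ by the $N$-th roots of unity. Hence
\begin{equation}\label{points}
\mathcal Z/\C^*=\Hom(V^+_{q,N},\C).
\end{equation}
The next proof extends the argument modulo $2$ used in \cite{R} and \cite{M}.

\begin{lemma}\label{mod2}
The algebra $V_{q,N}$ is semi-simple. For every $a\in\mathcal Z$, the polynomials $p_a(z)$ and $p_a(-z)$ are coprime.
\end{lemma}
\begin{proof}
Consider the graded ring $\hat V=\Z[a_1,\dots,a_{N-1},a_N^{\pm1}]/(y_{r-N+1},\dots,y_{r-1})$. Setting $a_N=1$ identifies its part of degree $n$ with the part of $V_\Z$ of degree $n$ modulo $N$.

Over an $\F_2$-algebra one has $C_-=C$. If $a_N$ is a unit, \eqref{eqs} says that $C^r\xi=c\,\xi$ for a unit $c$, that is, $p_a$ divides $z^r-c$. As $r$ is odd, $z^r-c$ is separable, so its monic factors lift uniquely along nilpotent thickenings. Thus $\hat V/2\hat V$ is \'etale over $\F_2[c^{\pm1}]$, hence reduced.

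The nilradical of $V_{q,N}$ is graded by $\Z/N$. If it were non-zero, it would contain a homogeneous element of $V_\Z\setminus2V_\Z$. This would give a non-zero nilpotent element of $\hat V/2\hat V$, which is impossible.

For the second statement, rescale $a$ so that $a_N=1$. The $a_k$ are then algebraic integers, because $V_\Z$ is finite over $\Z$. Modulo a prime above $2$, the polynomial $p_a$ divides some $z^r-c$ with $c\neq0$, so it has simple roots. It therefore cannot have two roots $\beta$ and $-\beta$ with $\beta\ne0$. Finally $p_a(0)\neq0$.
\end{proof}

\subsection{The element $\Omega$}

By Proposition \ref{pres}, Lemma \ref{mod2} and Equation \eqref{trace}, the following statement completes the proof of Theorem \ref{Frob}.

\begin{proposition}
In $V_{q,N}$ one has $\Omega=\pm y_{r-N}J$.
\end{proposition}
\begin{proof}
Apply the theorem of Scheja and Storch to the presentation of $V_\Z$, and write $\Delta=\sum\Delta_{\lambda\lambda'}e_\lambda\otimes e_{\lambda'}$ with $\Delta_{\lambda\lambda'}\in\Z$. Let $\kappa\in\Lambda_0$ be the full rectangle, of size $(N-1)(r-N)$.

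The divided difference $\Delta_{ij}$ of $y_{r-i}$ can be chosen of degree at most $r-i-j$, so $\Delta$ has degree at most $|\kappa|$. A monomial of degree $n$ in the $a_k$ is a combination of $e_\lambda$ with $|\lambda|\le n$. Hence $\Delta_{\lambda\kappa}=0$ unless $\lambda=\emptyset$. Taking the coefficient of $e_\kappa$ in the identity
$$e_\nu=\sum_{\lambda,\lambda'}\Delta_{\lambda\lambda'}\Res(e_\nu e_\lambda)\,e_{\lambda'}$$
gives $\delta_{\nu\kappa}=\Delta_{\emptyset\kappa}\Res(e_\nu)$. Both factors are integers, so $\Res(e_\nu)=\pm\delta_{\nu\kappa}$.

On the other hand, $y_{r-N}=\pm e_{(r-N)}$ by \eqref{yh}, and the dual of $(r-N)$ is $\kappa$. So $\epsilon(y_{r-N}e_\nu)=\pm\delta_{\nu\kappa}$, and $\Res(f)=\pm\epsilon(y_{r-N}f)$ for all $f$. Comparing the elements $\Omega$ of these two Frobenius forms gives the result.
\end{proof}

\section{Relation with two-bridge knots}

We use the standard presentation, in which $u$ and $v$ are meridians (see \cite{R}):
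$$G=\langle u,v\mid wu=vw\rangle,\qquad w=u^{\epsilon_1}v^{\epsilon_2}\cdots u^{\epsilon_{r-2}}v^{\epsilon_{r-1}}.$$
We first put pairs of parabolic correlations in a normal form, which replaces Riley's pair of triangular matrices. We then impose the relation.

\subsection{Pairs of parabolic correlations}

Let $\mathcal U$ be the set of $a\in\C^N$ such that $p_a(z)$ and $p_a(-z)$ are coprime. For $a\in\mathcal U$, no sum of two eigenvalues of $C$, equal or not, vanishes. So the Lyapunov equation
\begin{equation}\label{lyap}
C\Sigma+\Sigma C^T=\xi\xi^T
\end{equation}
has a unique solution $\Sigma$, which is symmetric by uniqueness.

The matrix $\Sigma$ is invertible. Indeed, if $\Sigma f=0$, then \eqref{lyap} gives first $(\xi^Tf)^2=0$ and then $\Sigma C^Tf=0$. So $\ker\Sigma$ is stable under $C^T$ and is killed by $\xi^T$. It vanishes because $\xi$ is cyclic.

Put $g^*=\Sigma g^T\Sigma^{-1}$ and $\phi=\Sigma^{-1}\xi$, so that $C+C^*=\xi\phi^T$. The matrix $-C^*$ differs from $C$ only in its first row and has the characteristic polynomial of $-C$. Therefore
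\begin{equation}\label{star}
C^*=-C_-=ACA.
\end{equation}
The correlation $\sigma=\Sigma\theta=\theta\Sigma^{-1}$ satisfies $\sigma^2=1$ and $\sigma g\sigma=(g^*)^{-1}$. Define
$$u_a=\sigma C=\theta\,\Sigma^{-1}C,\qquad v_a=C\sigma=C\Sigma\,\theta.$$
By \eqref{star}, the following equalities hold in $\cG_N$:
\begin{equation}\label{powers}
u_a^{\pm1}=\sigma C_\pm,\qquad v_a^{\pm1}=C_\pm\sigma.
\end{equation}

\begin{lemma}\label{irred}
For $a\in\mathcal U$, the correlations $u_a,v_a$ are parabolic and generate an irreducible group. Moreover, $A$ and $C$ preserve no common proper non-zero subspace, and $AC+CA$ has image $\C\xi$.
\end{lemma}
\begin{proof}
By \eqref{lyap}, adding their transposes to $\Sigma^{-1}C$ and $C\Sigma$ gives $\phi\phi^T$ and $\xi\xi^T$. So both correlations are parabolic. By \eqref{star}, $AC+CA=\xi\phi^TA$.

A subspace stable under $C$ and $C^*$ is stable under $\xi\phi^T$. If it contains $\xi$, it is $\C^N$. Otherwise it is killed by all the forms $\phi^TC^j=(C^{*j}\xi)^T\Sigma^{-1}$, and so it is zero because $\xi$ is cyclic for $C^*$. By \eqref{star}, this proves the statement about $A$ and $C$.

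Finally, the group generated by $u_a,v_a$ contains $v_au_a=C^2$ and $v_au_a^{-1}=CC^*$. As $a\in\mathcal U$, the matrix $C$ is a polynomial in $C^2$. So a subspace stable under these two elements is stable under $C$ and $C^*$.
\end{proof}

\begin{proposition}\label{normal}
The map $a\mapsto(u_a,v_a)$ induces an $\Aut(\C)$-equivariant bijection from $\mathcal U/\C^*$ onto the set of $\PGL_N(\C)$-conjugacy classes of pairs of parabolic correlations generating an irreducible group.
\end{proposition}
\begin{proof}
Let $u=\theta U$ and $v=U'\theta$ be such a pair. Choose vectors $x_0,x_0'$ with
$$U+U^T=x_0'x_0'^T,\qquad U'+U'^T=x_0x_0^T,$$
and define $x_{k+1}=U'x'_k$ and $x'_{k+1}=Ux_k$.

Let $L$ and $L'$ be the spans of the $x_k$ and of the $x'_k$. The invertible matrices $U,U^T$ map $L$ into $L'$, and $U',U'^T$ map $L'$ into $L$. So all these maps are onto. The subgroup of even words in $u,v$ is generated by $vu=U'U$, $u^2=U^{-T}U$ and $v^2=U'U'^{-T}$, which preserve $L$. By irreducibility, $L=L'=\C^N$.

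We claim that $g_{jk}=x_j^Tx'_k$ is symmetric in $j,k$. The definitions give
$$g_{j,k+1}+g_{k,j+1}=g_{j0}g_{k0},\qquad g_{j+1,k}+g_{k+1,j}=g_{0j}g_{0k}.$$
Put $d_{jk}=g_{jk}-g_{kj}$ and assume by induction that $d_{jk}=0$ for $j+k\le n$. Subtracting the two identities gives $d_{j,k+1}=d_{j+1,k}$ for $j+k=n$. So $d_{jk}$ is constant on the line $j+k=n+1$. Since $d_{0,n+1}=-d_{n+1,0}$, it vanishes there. This proves the claim.

It follows that the $x_k$ and the $x_k'$ satisfy the same linear relations. Hence there is an invertible matrix $\Sigma$ with $\Sigma x'_k=x_k$ for all $k$, and it is symmetric by the claim. The matrices $\Sigma U$ and $U'\Sigma^{-1}$ both send $x_k$ to $x_{k+1}$. Call $B$ their common value. Then $x_0$ is cyclic for $B$ and
$$U=\Sigma^{-1}B,\qquad U'=B\Sigma,\qquad B\Sigma+\Sigma B^T=x_0x_0^T.$$
Suppose that $f^TB=\beta f^T$ and $f'^TB=-\beta f'^T$ with $f,f'\ne0$. The last equation gives $(f^Tx_0)(f'^Tx_0)=0$, which is impossible for a cyclic vector. So the characteristic polynomial of $B$ is $p_a$ for some $a\in\mathcal U$.

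Conjugating $(u,v)$ by $g\in\GL_N(\C)$ changes $(B,x_0,\Sigma)$ into $(gBg^{-1},gx_0,g\Sigma g^T)$. We can thus arrange that $(B,x_0)=(C,\xi)$. Then $\Sigma$ is the solution of \eqref{lyap}, and $(u,v)=(u_a,v_a)$.

The only choices made were those of $(U,x_0')$ and $(U',x_0)$. They can be changed to $(\alpha^2U,\alpha x'_0)$ and $(\beta^2U',\beta x_0)$ for arbitrary $\alpha,\beta\in\C^*$, and this changes $B$ into $\alpha\beta B$. So the points $a$ obtained from a given conjugacy class form exactly one $\C^*$-orbit. Starting from $(u_a,v_a)$ with $x_0=\xi$ and $x'_0=\phi$, one finds $B=C$. This proves bijectivity. Equivariance holds because $\Sigma$ is a rational function of $a$ with rational coefficients.
\end{proof}

\subsection{The relation of the knot group}

For any coprime positive integers $r,s$, list the fractions $i/r$ and $j/s$ of the interval $(0,1)$ in increasing order. Write a letter $\beta$ for each $i/r$ and a letter $\alpha$ for each $j/s$, and call $\pi_{r,s}$ the resulting word. The following fact is classical in the theory of Sturmian words, see \cite[Chapter 2]{Lo}.

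\begin{lemma}\label{word}
There is an automorphism $\Phi$ of the free group on $\alpha,\beta$ such that $\Phi(\alpha\beta)=\alpha\beta\,\pi_{r,s}$ and $\Phi(\beta\alpha)=\beta\alpha\,\pi_{r,s}$.
\end{lemma}
\begin{proof}
The word $\pi_{1,1}$ is empty. Passing from $(r,s)$ to $(r+s,s)$ adds one letter $\beta$ in each of the $s$ gaps delimited by the letters $\alpha$. So $\pi_{r+s,s}=\beta\,\psi(\pi_{r,s})$, where $\psi(\alpha)=\alpha\beta$ and $\psi(\beta)=\beta$. If $\Phi$ works for $(r,s)$, then $\psi\circ\Phi$ works for $(r+s,s)$. The passage to $(r,r+s)$ is symmetric, and Euclid's algorithm concludes.
\end{proof}

\begin{lemma}\label{flag}
Let $W,X\in\GL_N(\C)$ preserve no common proper non-zero subspace, and suppose that $WX+XW$ has image $\C\xi$. Then $W^2$ is scalar if and only if $W\xi\in\C\xi$.
\end{lemma}
\begin{proof}
If $W^2$ is scalar, then $W$ commutes with $WX+XW$ and preserves its image.

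Conversely, suppose that $W\xi\in\C\xi$. By induction on $k$, the span $L_k$ of $\xi,\dots,X^{k-1}\xi$ is stable under $W$. The union of the $L_k$ is stable under $W$ and $X$, so $\xi$ is cyclic for $X$. Let $f$ be a linear form with kernel $L_{N-1}$. Then $fW=cf$ for a scalar $c$, and $f,fX,\dots,fX^{N-1}$ is a basis of the dual space. For $k\le N-2$ one has $fX^k\xi=0$, hence $fX^{k+1}W=-fX^kWX$. So $fX^kW=(-1)^kc\,fX^k$ for all $k<N$, and $W^2=c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a\in\mathcal U$. We show that $(u_a,v_a)$ satisfies $wu=vw$ if and only if $a\in\mathcal Z$.

By \eqref{powers} and the symmetry $\epsilon_n=\epsilon_{r-n}$, the word $w$ is sent to $\sigma\Pi\sigma$. The relation reads $\sigma\Pi C=C\Pi\sigma$ in $\cG_N$, which means that $(C\Pi)^*\Pi C$ is scalar. By \eqref{star}, $C_\pm^*=AC_\pm A$. Using the symmetry again, we get $\Pi^*=A\Pi A$. Thus $(C\Pi)^*\Pi C=(A\Pi C)^2$, and the relation holds if and only if $(CA\Pi)^2$ is scalar.

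Now substitute $A$ for $\alpha$ and $C$ for $\beta$. The $n$-th letter $\beta$ of $\pi_{r,s}$ is preceded by $\lfloor ns/r\rfloor$ letters $\alpha$, and the total number $s-1$ of letters $\alpha$ is even. So $\pi_{r,s}$ becomes $\pm\Pi$. Let $X,Y$ be the images of $\Phi(\alpha),\Phi(\beta)$ from Lemma \ref{word}, and put $W=YX$. Then
$$W=\pm CA\Pi,\qquad WX+XW=(YX+XY)X=\pm(CA+AC)\Pi X.$$
The matrices $W,X$ generate the same group as $A,C$. By Lemmas \ref{irred} and \ref{flag}, $W^2$ is scalar if and only if $CA\Pi\xi\in\C\xi$. Since $CA\xi'=\pm a_N\xi$, this means $\Pi\xi\in\C\xi'$, which is condition \eqref{eqs}.

By Lemma \ref{mod2}, $\mathcal Z\subset\mathcal U$. Proposition \ref{normal} and Equation \eqref{points} therefore give equivariant bijections
$$P_N(r,s)\simeq\mathcal Z/\C^*=\Hom(V^+_{q,N},\C).$$
As $V^+_{q,N}$ is semi-simple, the theorem follows.
\end{proof}

\section{Two examples}

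\subsection{The case $N=3$, $r=7$}\label{rank3}

The values $s=3$ and $s=5$ both give the knot $5_2$, up to mirror image. Write $(a,b,c)$ for $(a_1,a_2,a_3)$. For $s=3$, the equations $y_5=y_6=0$ amount to
$$a(a^4+b^2+ac)=0,\qquad b(a^4+a^2b+b^2)-c(a^3+c)=0.$$
For $s=5$ they amount to
$$a((a^2-b)^2-ac)=0,\qquad b(-a^4+a^2b+b^2+2ac)+c(-a^3+2ab+c)=0.$$
In each case $\mathcal Z$ has one orbit with $a=0$. On the other orbits we set $a=1$ and eliminate $c$. This gives $b(b^3-b^2-1)=0$ in the first case and $b(b^3+b^2-2b+1)=0$ in the second.

The map $b\mapsto-b^2$ sends the roots of the first cubic to those of the second, in agreement with Corollary \ref{cor}. So $P_3(7,3)$ has five points and
$$V^+_{q,3}\simeq\Q\times\Q\times\Q[b]/(b^3-b^2-1).$$
This algebra is not simple, although $r$ is prime.

\subsection{The case $N=2$, $s=r-k$}

In this section we prove Theorem \ref{simple}. Put $m=\frac{r-1}2$ and $a_2=1$. The matrices $C_\pm$ are now symmetric, so $\Pi=Q^TQ$ with $Q=C_{\epsilon_m}\cdots C_{\epsilon_1}$. Hence $y_{r-1}=y_m^2+y_{m-1}^2$. At $a_1=it$ one has $y_n=i^n\epsilon_1\cdots\epsilon_nz_n(t)$, where
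$$z_0=1,\qquad z_1=t,\qquad z_n=tz_{n-1}-\epsilon_{n-1}\epsilon_nz_{n-2}.$$
With $\chi=z_m-z_{m-1}$ we obtain $y_{r-1}(it)=\chi(t)\chi(-t)$, a factorization known from \cite{JK,M}. By Lemma \ref{mod2}, $y_{r-1}$ has simple roots. So $\chi(t)$ and $\chi(-t)$ are coprime, and $a_1^2\mapsto-t^2$ identifies $V^+_{q,2}$ with $\Q[t]/(\chi)$. We must prove that $\chi$ is irreducible for large $r$.

Write $k=2\ell$ and $r=kn+c$ with $0<c<k$ and $n\ge1$. It suffices to treat each value of $c$ and each parity of $n$ separately. For $s=r-k$ one has $\epsilon_i=(-1)^{i-1+\lfloor ik/r\rfloor}$. So $\epsilon_{i-1}\epsilon_i=-1$, except when $i=\lfloor jr/k\rfloor+1$ for some $j$. It follows that
$$\chi=(1,-1)\,M^{n+d_\ell}D\,M^{n+d_{\ell-1}}D\cdots D\,M^{n+d_1}\binom10,$$
where $M=\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$, $D=\diag(1,-1)$ and $d_j=\lfloor jc/k\rfloor-\lfloor(j-1)c/k\rfloor$. Note that $d_1+\dots+d_\ell=\frac{c-1}2$.

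Put $t=x-x^{-1}$ and $\omega=-x^{-2}$. In the basis $(x,1)^T,(-1,x)^T$, the matrix $M$ becomes $x\diag(1,\omega)$ and $D$ becomes $K/(1+x^2)$, where
$$K=\begin{pmatrix}x^2-1&-2x\\-2x&1-x^2\end{pmatrix}.$$
With $D_j=\diag(1,\omega^{d_j}Z)$, define
$$F(x,Z)=(x-1,\,-x-1)\,D_\ell KD_{\ell-1}K\cdots KD_1\binom{x}{-1}\in\Z[x^{\pm1},Z].$$
This polynomial does not depend on $n$, and
\begin{equation}\label{lac}
f(x):=(1+x^2)^\ell x^{-m}\chi(x-x^{-1})=F(x,\omega^n).
\end{equation}
It has degree $\ell$ in $Z$, with constant and leading coefficients
$$F_0=x(x-1)(x^2-1)^{\ell-1},\qquad F_\ell=(x+1)(1-x^2)^{\ell-1}\omega^{(c-1)/2}.$$

\begin{lemma}\label{capelli}
For any $\gamma\in\pm x^\Z$ and any integer $d\neq0$, the element $F(x,\gamma Z^d)$ is irreducible in $\Q(x)[Z^{\pm1}]$.
\end{lemma}
\begin{proof}
Modulo $2$, the matrix $K$ is scalar and $F\equiv(x+1)^{2\ell-1}x^{1-c}(Z^\ell+x^c)$. This has degree $\ell$ in $Z$ and is irreducible over $\F_2(x)$, as $\ell$ and $c$ are coprime. By Gauss's lemma, $F$ is irreducible over $\Q(x)$.

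Let $\zeta$ be a root of $F$. The norm of $\zeta/\gamma$ down to $\Q(x)$ is $\pm\gamma^{-\ell}F_0/F_\ell$, which has a simple zero at $x=1$. So in $\Q(x,\zeta)$, the element $\zeta/\gamma$ is neither a $p$-th power for a prime $p$, nor $-4$ times a fourth power. We may assume that $d>0$. By Capelli's theorem \cite[Chapter VI, Theorem 9.1]{La}, $Z^d-\zeta/\gamma$ is irreducible over $\Q(x,\zeta)$. Its roots therefore have degree $\ell d$ over $\Q(x)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Suppose that $\chi=\chi_1\chi_2$ with $\chi_1,\chi_2\in\Z[t]$ monic and non-constant. We use a bar for the involution which inverts all the variables of a Laurent polynomial. It changes $t=x-x^{-1}$ into $-t$. So
$$g=(1+x^2)^\ell x^{-m}\chi_1(t)\chi_2(-t)\in\Z[x^{\pm1}]$$
satisfies $g\bar g=f\bar f$. Comparing constant terms shows that the sum of the squares of the coefficients is the same for $g$ and for $f$. By \eqref{lac}, this sum is bounded independently of $n$. Hence $g=\sum_{i=1}^lb_ix^{m_i}$, where $(b_1,\dots,b_l)$ belongs to a finite list which does not depend on $n$.

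Let $\Gamma$ be the free abelian group on $x,x_0,\dots,x_l$. Let $\pi:\Gamma\to x^\Z$ fix $x$ and send $x_0$ to $x^n$ and $x_i$ to $x^{m_i}$ for $i\ge1$. The elements
$$\mathbf f=F(x,(-1)^nx_0^{-2}),\qquad \mathbf g=\sum_{i=1}^l b_ix_i$$
of $\Z[\Gamma]$ are sent to $f$ and $g$. Consider the monomials occurring in $\mathbf f\bar{\mathbf f}$ or $\mathbf g\bar{\mathbf g}$. Let $\Gamma_0\subset\ker\pi$ be the saturation of the subgroup generated by the quotients of two such monomials having the same image under $\pi$. From $f\bar f=g\bar g$ we get
\begin{equation}\label{lift}
\mathbf f\bar{\mathbf f}=\mathbf g\bar{\mathbf g}\quad\text{in }\Z[\Gamma/\Gamma_0].
\end{equation}

The pair $(l,\Gamma_0)$ belongs to a computable finite list which does not depend on $n$. Since $\Gamma_0$ contains no non-trivial power of $x$, it contains $x_0x^{-n}$ for at most one value of $n$. So, for $n$ beyond a computable bound, $x_0x^{-n}\notin\Gamma_0$. Write $\Gamma/\Gamma_0=x^\Z\times\Gamma'$, where $\Gamma'$ is the kernel of the map induced by $\pi$. Then $x_0=x^nZ^d$, where $d\ne0$ and $Z$ belongs to a basis of the free abelian group $\Gamma'$.

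By Lemma \ref{capelli}, $\mathbf f=F(x,\omega^nZ^{-2d})$ is irreducible in the factorial ring $\Q(x)[\Gamma']$. The bar is an automorphism of this ring, so $\mathbf g$ and $\bar{\mathbf g}$ have the same number of irreducible factors. By \eqref{lift}, one of them equals $\varphi\,\delta\,\mathbf f$ with $\varphi\in\Q(x)$ and $\delta\in\Gamma'$. Its coefficient at $\delta$ is $\varphi F_0$, which must lie in $\Z[x^{\pm1}]$. So $\varphi$ has no pole in $\C\setminus\{0,1,-1\}$.

Applying $\pi$ gives $\varphi=g/f$ or $\varphi=\bar g/f$. Up to a power of $x$, this is $\chi_i(-t)/\chi_i(t)$ with $i=2$ or $i=1$. Let $t_0$ be a root of $\chi_i$. As $\chi(t)$ and $\chi(-t)$ are coprime, $t_0\neq0$ and $\chi_i(-t_0)\ne0$. A solution of $x-x^{-1}=t_0$ is then a pole of $\varphi$ outside $\{0,1,-1\}$. This contradiction shows that $\chi$ is irreducible.
\end{proof}

\end{document}
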